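\documentclass[12pt,twoside]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title{Solving matrix polynomial equations by counting modulo four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Netzer and Thom showed that a self-adjoint matrix polynomial of odd degree has a self-adjoint zero as soon as its leading form is non-degenerate. We give a short and self-contained proof that uses only linear algebra and the compactness of the sphere: if there were no zero, the dimension of a certain vector space would be both divisible by four and twice an odd number. The same proof covers systems in many variables.
\end{abstract}

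\maketitle

Suppose that $A,B,C$ are self-adjoint $(n\times n)$-matrices and that $A$ and $-A$ have no eigenvalue in common. Why should the equation
$$AX^3+X^3A+XBX+C=0$$
have a self-adjoint solution $X$? For $n=1$ there is a familiar reason: a real cubic has three roots, and the non-real ones come in pairs. For general $n$ a solution is provided by a theorem of Netzer and Thom \cite{nt}, whose known proofs draw on algebraic topology or algebraic geometry. The purpose of this note is to prove their theorem by a count that is nearly as elementary as the one for the cubic.

\vspace{0.2cm}

Fix $n\geq 1$ and write $M_n(\mathbb C)_h$ for the real vector space of self-adjoint $(n\times n)$-matrices, which has dimension $n^2$. A \emph{matrix polynomial} is an element of $\bigoplus_{j\geq 0}M_n(\mathbb C)^{\otimes (j+1)}$, where $A_0\otimes\cdots\otimes A_j$ has degree $j$ and takes the value $A_0XA_1\cdots XA_j$ at a matrix $X$. A matrix polynomial $p$ of degree $d$ is thus a sum $p^{(0)}+\dots+p^{(d)}$ of homogeneous parts, the last of which is its \emph{leading form}. We call $p$ \emph{self-adjoint} if it is fixed by the involution $A_0\otimes\cdots\otimes A_j\mapsto A_j^*\otimes\cdots\otimes A_0^*$. In that case each $p^{(j)}$ maps $M_n(\mathbb C)_h$ to itself and is given, in real linear coordinates, by real forms of degree $j$. The leading form is \emph{non-degenerate} if it has no zero in $M_n(\mathbb C)_h\setminus\{0\}$. The result to be proved is the following.

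\begin{thm}[{\cite[Corollary 4]{nt}}]\label{main}
If $p$ is a self-adjoint matrix polynomial of odd degree $d$ with non-degenerate leading form, then $p(X)=0$ for some $X\in M_n(\mathbb C)_h$.
\end{thm}

The original proof shows that the leading form has non-zero topological degree, by means of the degree modulo two on real projective space, multipolynomial resultants, and a count of generic fibres on complex projective space. Illmer and Netzer \cite{in} later gave two shorter proofs, each of which delegates the difficult step to a classical theorem. One quotes the existence of real zeros for systems of forms of odd degree, a consequence of B\'ezout's theorem. The other quotes Borsuk's theorem that odd self-maps of a sphere have odd degree. We use none of these results. Our argument consists of two propositions: the first computes a dimension by division with remainder, and the second looks at this dimension modulo four.

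\begin{prop}\label{count}
Let $N,D\geq 1$ and let $h_1,\dots,h_N\in\mathbb C[x]=\mathbb C[x_0,\dots,x_N]$ have degree less than $D$. Put
$$g_0=x_0^2+\dots+x_N^2-1,\qquad g_i=x_i^D-h_i\quad(1\leq i\leq N).$$
Then $V=\mathbb C[x]/(g_0,\dots,g_N)$ has dimension $2D^N$.
\end{prop}

\begin{proof}
Set $m_0=2$ and $m_1=\dots=m_N=D$. Give $x_0$ the weight $D+1$ and all other variables the weight $D$. Since $(D-1)(D+1)<D^2$, every $g_i$ equals $x_i^{m_i}$ plus terms of smaller weight. For a monomial $x^c=x_0^{c_0}\cdots x_N^{c_N}$, write $c_i=a_i+m_ib_i$ with $0\leq a_i<m_i$ and put
$$e_c=\prod_{i=0}^N x_i^{a_i}g_i^{b_i}=x^c+\text{terms of smaller weight}.$$
The $e_c$ arise from the monomials by a unitriangular transformation, so they form a basis of $\mathbb C[x]$. Multiplication by $g_i$ just raises $b_i$ by one. Hence the ideal $(g_0,\dots,g_N)$ is the span of those $e_c$ for which some $b_i$ is positive, and exactly $m_0\cdots m_N=2D^N$ basis elements remain.
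\end{proof}

A polynomial $f$ is called \emph{odd} if $f(-x)=-f(x)$.

\begin{prop}\label{odd}
Any $N$ odd polynomials $f_1,\dots,f_N\in\mathbb R[x_0,\dots,x_N]$ have a common zero on the unit sphere of $\mathbb R^{N+1}$.
\end{prop}

\begin{proof}
Suppose not. Since the sphere is compact, we may multiply the $f_i$ by a large constant and assume that $\max_i|f_i|>1$ everywhere on it. Choose an odd number $D$ exceeding all their degrees, and let $g_0,\dots,g_N$ and $V$ be as in Proposition \ref{count} with $h_i=f_i$. The $g_i$ have no common real zero, because such a zero $u$ would lie on the sphere and satisfy $|f_i(u)|=|u_i|^D\leq 1$ for all $i$.

Multiplication by $x_0,\dots,x_N$ defines commuting operators on $V$. Therefore $V$ is the direct sum of their joint generalized eigenspaces
$$V_z=\{v\in V\mid (x_j-z_j)^{\dim V}v=0\text{ for } 0\leq j\leq N\},\qquad z\in\mathbb C^{N+1}.$$
If $V_z\neq0$, then $V_z$ contains a joint eigenvector $v$, and $g_i(z)v=g_iv=0$ shows that $z$ is a common zero of the $g_i$. Thus $z$ has non-zero imaginary part. It also has non-zero real part, since $z_0^2+\dots+z_N^2=1$. Consequently the four points
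$$z,\quad -z,\quad \bar z,\quad -\bar z$$
are distinct.

Each $g_i$ is even or odd and has real coefficients. Hence the substitution $x\mapsto -x$ and complex conjugation of the coefficients both preserve the ideal $(g_0,\dots,g_N)$ and induce real-linear involutions of $V$. These map $V_z$ onto $V_{-z}$ and $V_{\bar z}$, respectively. So the non-zero spaces $V_z$ come in quadruples of equal dimension, and four divides $\dim V=2D^N$. This is impossible, as $D$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the map
\begin{equation}\label{hom}
P\colon\mathbb R\times M_n(\mathbb C)_h\to M_n(\mathbb C)_h,\qquad P(s,X)=\sum_{j=0}^d s^{d-j}p^{(j)}(X).
\end{equation}
Its coordinates are $n^2$ real forms of odd degree $d$ in $n^2+1$ variables. By Proposition \ref{odd}, it vanishes at some $(s,X)\neq(0,0)$. As $P(0,X)=p^{(d)}(X)$, non-degeneracy forces $s\neq0$, and then $p(X/s)=s^{-d}P(s,X)=0$.
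\end{proof}

Let us say which parts of this argument are borrowed. The homogenization \eqref{hom} is the reduction used in the first proof of Illmer and Netzer \cite[Theorem 3.3]{in}. The statement of Proposition \ref{odd} is the polynomial case of the Borsuk--Ulam theorem, and it has several algebraic proofs, which are discussed in \cite{sj}. Behrend \cite{be} and Lang \cite{la} pass to a generic system, pair its complex solutions with their conjugates, and specialize. Further proofs are due to Knebusch \cite{kn} and to Arason and Pfister \cite{ap}. The proof in Pfister's book \cite{pf}, see also \cite[Section 4]{gpv}, rests on Hilbert functions and multiplicities of graded rings. Adding high powers of the variables in order to obtain a Gr\"obner basis for free is a known device in computational real algebra, see \cite{bpr} and Hanzon and Jibetean \cite{hj}. Proposition \ref{count} is an instance of Buchberger's criterion for coprime leading terms, and the description of solutions as joint eigenvalues is usually named after Stickelberger, see \cite[Section 2]{gpv}.

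What we have not seen elsewhere is the idea of applying this perturbation on the sphere and counting modulo four. In contrast to projective space, the sphere admits inhomogeneous equations, so that $x_i^D$ is allowed to dominate $f_i$. In contrast to affine space, it keeps the real solutions bounded. It costs a factor of two in the dimension, and the symmetry $x\mapsto-x$ pays for that factor. Since Proposition \ref{count} holds for \emph{all} $h_i$ of degree less than $D$, there is no need for general position, intersection theory or a discussion of complex solutions at infinity.

Theorem \ref{main} settles the equation with which we started. In an orthonormal eigenbasis of $A$, with eigenvalues $\lambda_1,\dots,\lambda_n$, the map $Y\mapsto AY+YA$ multiplies the $(i,j)$-entry by $\lambda_i+\lambda_j\neq0$. So $AX^3+X^3A=0$ implies $X^3=0$, and hence $X=0$ if $X$ is self-adjoint. The leading form is therefore non-degenerate.

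\vspace{0.2cm}

Netzer and Thom obtain Theorem \ref{main} from a criterion that is also meaningful in even degree. We did not need it, but it can be read off from the same map $P$. Let $\mathbb S$ be the unit sphere for a Euclidean norm on $M_n(\mathbb C)_h$.

\begin{thm}[{\cite[Theorem 1]{nt}}]\label{deg}
Let $p$ be a self-adjoint matrix polynomial of any degree $d$ with non-degenerate leading form. If the self-map $p^{(d)}/\|p^{(d)}\|$ of $\mathbb S$ has non-zero topological degree, then $p$ has a zero in $M_n(\mathbb C)_h$.
\end{thm}

\begin{proof}
A self-map of $\mathbb S$ of non-zero degree does not extend to a continuous map from the unit ball to $\mathbb S$. Hence $X\mapsto P(1-\|X\|,X)$, which agrees with $p^{(d)}$ on $\mathbb S$, vanishes at some $X$ with $\|X\|<1$, and $X/(1-\|X\|)$ is a zero of $p$.
\end{proof}

This is just the homotopy argument of \cite{nt}, parametrized so that no limit has to be taken. The substantial work in that paper goes into verifying the hypothesis of Theorem \ref{deg} for odd $d$, and this is the work that Propositions \ref{count} and \ref{odd} replace.

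\vspace{0.2cm}

We close with the case of $k$ variables. A \emph{free matrix polynomial} is an element of the free product $M_n(\mathbb C)\ast_{\mathbb C}\mathbb C\langle X_1,\dots,X_k\rangle$, that is, a sum of terms $A_0X_{i_1}A_1\cdots X_{i_j}A_j$. Such a term has degree $j$, and its adjoint is $A_j^*X_{i_j}\cdots A_1^*X_{i_1}A_0^*$. Proposition \ref{odd} does not require the degrees of the equations to agree, so it applies directly.

\begin{thm}[{\cite[Theorem 5]{nt}}]\label{many}
Let $p_1,\dots,p_k$ be self-adjoint free matrix polynomials in $k$ variables, of odd degrees $d_1,\dots,d_k$. If their leading forms have no common zero in $M_n(\mathbb C)_h^k\setminus\{0\}$, then $p_1,\dots,p_k$ have a common zero in $M_n(\mathbb C)_h^k$.
\end{thm}

\begin{proof}
For $s\in\mathbb R$ and $X\in M_n(\mathbb C)_h^k$ put $P_i(s,X)=\sum_{j=0}^{d_i}s^{d_i-j}p_i^{(j)}(X)$. The coordinates of $P_1,\dots,P_k$ are $kn^2$ odd real polynomials in $kn^2+1$ variables, so Proposition \ref{odd} gives a common zero $(s,X)\neq(0,0)$. The hypothesis excludes $s=0$, and $p_i(X/s)=s^{-d_i}P_i(s,X)=0$ for all $i$.
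\end{proof}

\begin{exm}
Let $p$ and $q$ be self-adjoint free matrix polynomials in two variables, of degree at most two and at most four, respectively. Then the system
$$Y^3=p(X,Y),\qquad X^5+YX^3Y=q(X,Y)$$
has a self-adjoint solution. Indeed, if both leading forms vanish at self-adjoint matrices $X,Y$, then the first gives $Y=0$ and the second gives $X=0$.
\end{exm}

\end{document}
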